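# Early prime clusters and a prime minorant with exponent of distribution 17/32

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $m\ge2$ and every sufficiently large $q$, some reduced residue class modulo $q$ contains $m$ primes of size $O(qe^{3.769m})$. Also $\liminf(p_{n+m}-p_n)\ll e^{3.769m}$. The best previous exponent in both problems was $3.8075$. Both results follow from a minorant for the primes that has exponent of distribution $17/32$ to smooth moduli.

## 1. Introduction

Let $p_m(q,a)$ be the $m$-th least prime congruent to $a$ modulo $q$, and let $H_m=\liminf_n(p_{n+m}-p_n)$.

**Previous results.** Maynard [Ma] proved $H_m\ll m^3e^{4m}$, and Tao found the method independently. The exponent was lowered to $3.822$ by Polymath [P2], to $3.815$ by Baker and Irving [BI], and to $3.8075$ by Stadlmann [S1]. Stadlmann used a minorant for the primes with exponent of distribution $0.5253$. With the same minorant, Haddad, Leung and Sabuncu [HLS] proved
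$$\min_a p_m(q,a)\ll qe^{3.8075m}\qquad(q\ge q_0(m)).$$
The bounds for $H_1,\dots,H_5$ were improved in 2026 (see [S2, OA, Sh, Le]). The exponent $3.8075$ is still quoted as the record in [S2], and I know of no later improvement.

**New results.**

**Theorem 1.** There are absolute constants $C,C'$ such that, for $m\ge2$ and $q\ge q_0(m)$,
$$\min_{(a,q)=1}p_m(q,a)\le Cqe^{3.769m}.$$
In fact $p_m(q,a)\le Cqe^{3.769m}$ for $\gg_m\varphi(q)(\log q)^{-C'\exp(3.769m)}$ classes $a \bmod q$.

**Theorem 2.** $H_m\ll e^{3.769m}$.

Both follow from the next theorem by known sieve results, stated in Section 7.

**Theorem 3.** There are a function $\rho(n)=\rho(n;x)$ and a constant $\beta>0.99889$ with the following properties. Fix an integer $\ell\ge1$ and put $I=(\ell x,(\ell+1)x]$.

1. $\rho\le1_{\mathbb P}$, and $\rho=O_\ell(1)$ on $I$.
2. $\rho(n)=0$ if $n$ has a prime factor below $x^{3/20}$.
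3. $\sum_{n\in I}\rho(n)=(\beta+o(1))x/\log x$.
4. For each $\varepsilon>0$ there is $\delta>0$, independent of $\ell$, such that, with $P=\prod_{p\le x^\delta}p$, for all $A>0$ and uniformly in $a\in\mathbb Z$,
$$\sum_{\substack{d\le x^{17/32-\varepsilon}\\ d\mid P,\ (d,a)=1}}\Big|\sum_{n\in I}\rho(n)\Big(1_{n\equiv a\,(d)}-\frac{1_{(n,d)=1}}{\varphi(d)}\Big)\Big|\ll_{A,\varepsilon,\ell}\frac{x}{(\log x)^A}.$$

The main new ingredient is the Type III estimate of Section 5. At level $17/32$, Polymath's estimate [P1, Theorem 2.8(v)] needs the pairwise products of the three smooth variables to exceed $x^{1/2+5/48}$. Ours needs only $x^{1/2+3/40}$. After Poisson summation we switch to the complementary divisor, as in the asymptotic large sieve of Conrey, Iwaniec and Soundararajan [CIS]. We then use cancellation in sums of Gauss sums and a twisted sixth moment of Dirichlet $L$-functions.

The Type I and II estimates use the dispersion method of Zhang and Polymath [P1]. They also use Stadlmann's idea [S1] of keeping an extra variable inside Cauchy's inequality while summing over a factor of the modulus. The manuscript [Sh] on $H_1$ announces an "incidence Type II" estimate and a Type III estimate. I have been able to consult only its abstract. Its Type II range may well coincide with the one proved here, so I claim no priority for that range, and no result of [Sh] is assumed. The shape of the minorant goes back to [BI].

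## 2. Conventions and tools

Fix $0<\varepsilon<1/100$, and let $\delta$ be small in terms of $\varepsilon$. Write $X\lesssim Y$ if $|X|\ll x^{C\delta}Y$ for an absolute constant $C$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Implied constants may depend on $\varepsilon,\delta,\ell$. The notation $n\sim N$ means $N\le n<2N$. We write $e(y)=e^{2\pi iy}$ and $e_k(y)=e(y/k)$.

All lengths and moduli are at most $x^{O(1)}$. We freely use the divisor bound and the estimate $\sum_{0<|n|\le Y}(n,k)\lesssim Y$. Errors smaller than every power of $x$ are called negligible and omitted. If $d\mid P$ and $1\le Y\le d$, then $d$ has a divisor in $(Yx^{-\delta},Y]$.

A sequence is *at scale* $N\gg1$ if it is $\lesssim1$ and supported on $n\asymp N$. It is *smooth* if it equals $W(n/N)$, where $W$ is supported in a fixed compact subset of $(0,\infty)$ and $W^{(j)}\ll_jx^{C(j+1)\delta}$. The letter $W_0$ denotes a fixed nonnegative smooth function, compactly supported in $(0,\infty)$, that majorizes the range in question.

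After Poisson summation to a modulus $k\asymp K$ we use
$$\frac Nk\widehat W\Big(\frac{hN}k\Big)=\int_{\xi\asymp N/K}W\Big(\frac{k\xi}N\Big)e(-h\xi)\,d\xi. \tag{1}$$
This separates $h$ from $k$. The left side is negligible unless $|h|\lesssim K/N$.

We may assume $(a,P)=1$, after changing $a$ modulo the primes dividing $(a,P)$. For $d\mid P$ put
$$\omega_d(n)=\frac1{\varphi(d)}\sum_{\chi\bmod d}^{*}\chi(n)\bar\chi(a)=\prod_{p\mid d}\Big(1_{n\equiv a\,(p)}-\frac{1_{p\nmid n}}{p-1}\Big),$$
where the star restricts to primitive characters. Each $\omega_p$ has mean zero.

Independently for each $p\mid P$, choose $(\sigma_p,\ b\bmod p)$ to be $(1,a)$ with probability $1/2$. Otherwise let $\sigma_p=-1$ and let $b$ be a uniformly random unit modulo $p$. With $\sigma_d=\prod_{p\mid d}\sigma_p$ and $\tau_2$ the divisor function,
$$\omega_d(n)=\tau_2(d)\,\mathbb E\big[\sigma_d1_{n\equiv b\,(d)}\big]. \tag{2}$$

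Put $D_0=x^{17/32-\varepsilon}$ and
$$\mathcal N(f)=\sum_{\substack{x^{1/2-\delta}<d\le D_0\\ d\mid P}}\Big|\sum_nf(n)\omega_d(n)\Big|.$$

**Proposition 4.** Let $f$ be a convolution of sequences whose scales have product $\asymp x$. Then $\mathcal N(f)\lesssim x^{1-\varepsilon/8}$ in each of the following cases.

- **Type I:** there are two factors, and one is smooth at scale $\gtrsim x^{29/80}$.
- **Type II:** there are two factors, both at scales $\gtrsim x^{17/40}$.
- **Type III:** there are three smooth factors and one further factor at scale $\lesssim x^{11/80}$.

We use the following standard results.

**(A) Weil and Deligne** (see [IK, Chapter 11]). Let $S(\cdot,\cdot\,;q)$ be the Kloosterman sum and $\mathrm{Kl}_2(w;q)=q^{-1/2}S(w,1;q)$. Then $|\mathrm{Kl}_2(w;q)|\le\tau_2(q)$. For $w\in\mathbb F_p^\times$,
$$\mathrm{Kl}_n(w;p)=p^{-(n-1)/2}\sum_{y_1\cdots y_n=w}e_p(y_1+\dots+y_n)$$
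has absolute value at most $n$. A complete exponential sum modulo $p$ with a nonconstant rational phase of bounded degree is $O(\sqrt p)$.

**(B) Deligne and Katz.** For $\chi\bmod q$ put $\mathfrak g(\chi)=q^{-1/2}\sum_y\chi(y)e_q(y)$. If $\{\alpha_1,\dots,\alpha_n\}$ and $\{\beta_1,\dots,\beta_n\}$ are different multisets of characters modulo $p$, then
$$\sum_{\psi\bmod p}\ \prod_{i=1}^n\mathfrak g(\psi\alpha_i)\overline{\mathfrak g(\psi\beta_i)}\ll_n\sqrt p.$$
By Parseval, this sum is $(p-1)/p$ times the correlation of the normalized Kloosterman sums with characters $(\alpha_i)$ and $(\beta_i)$. Their sheaves are pure, geometrically irreducible, and have different local monodromy at $0$ [Ka, §§4.1, 7.4]. So the bound is a case of Deligne's theorem.

**(C) The large sieve.** For $\Theta\ge1$,
$$\sum_{\substack{r\le R\\ q\mid r}}\ \sum_{\chi\bmod r}^*\int_{-\Theta}^{\Theta}\Big|\sum_{n\le Y}a_n\chi(n)n^{i\tau}\Big|^2d\tau\ll\Big(\frac{R^2\Theta}q+Y\Big)\sum|a_n|^2.$$
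The same bound with $\Theta=1$ holds without the integral. This is Gallagher's inequality [Ga]; the factor $1/q$ appears because the relevant Farey fractions are $q/R^2$-spaced.

## 3. A mean square of Kloosterman sums

**Lemma 5.** For $A\in\mathbb F_p^\times$, the matrix
$$G(t,t')=1_{t\ne t'}\,\mathrm{Kl}_2\Big(\frac{At}{(t-t')^2};p\Big)\mathrm{Kl}_2\Big(\frac{At'}{(t-t')^2};p\Big)\qquad(t,t'\in\mathbb F_p)$$
has operator norm $O(\sqrt p)$.

*Proof.* The matrix $\widehat G(\xi,\xi')=\sum_{t,t'}G(t,t')e_p(\xi't'-\xi t)$ has norm $p\|G\|$. With $d=t-t'\neq0$,
$$G(t,t')=\frac1p\sum_{n,n'\ne0}e_p\Big(tn-t'n'+\frac A{nd^2}-\frac A{n'd^2}\Big).$$
Summing over $t'$ with $d$ fixed forces $n=\xi+w$ and $n'=\xi'+w$ for some $w$. Hence
$$\widehat G(\xi,\xi')=\sum_{d\ne0}\ \sum_{w\ne-\xi,-\xi'}e_p\Big(dw-\frac{A(\xi-\xi')}{d^2(\xi+w)(\xi'+w)}\Big).$$
The diagonal entries are $O(p)$. For $\xi\ne\xi'$, substitute $y=d(\xi+w)$ and $y'=d(\xi'+w)$. These run over the pairs of distinct nonzero elements, so
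$$\widehat G(\xi,\xi')=\sum_{y,y'\ne0}e_p\Big(\frac{y'\xi-y\xi'}{\xi-\xi'}-\frac{A(\xi-\xi')}{yy'}\Big)-\sum_{y\ne0}e_p\Big(y-\frac{A(\xi-\xi')}{y^2}\Big).$$

The second sum is a convolution kernel in $\xi-\xi'$, and its eigenvalues have absolute value at most $2p$.

The first sum equals $1$ if $\xi\xi'=0$, and otherwise equals $p\,\mathrm{Kl}_3\big(A/(1/\xi'-1/\xi);p\big)$. In the variables $1/\xi,1/\xi'$ the latter is a submatrix of a convolution matrix with eigenvalues
$$p\sum_{w\ne0}\mathrm{Kl}_3(A/w;p)e_p(cw)=\begin{cases}p^{3/2}\,\mathrm{Kl}_4(Ac;p),&c\ne0,\\-1,&c=0.\end{cases}$$
Thus $\|\widehat G\|\ll p^{3/2}$ by (A). ∎

**Lemma 6.** Let $q$ be squarefree and $(A,q)=1$. For each $d$ let $K_d\lesssim1$ be a function of period $d$. Then, for any complex numbers $c_t$,
$$\sum_{\substack{d\sim\Delta\\(d,q)=1}}\Big|\sum_{|t|\le X}c_tK_d(t)\,\mathrm{Kl}_2(At\bar d^{\,2};q)\Big|^2\lesssim\big(\Delta^2+Xq^{1/2}+X\Delta q^{-1/2}\big)\sum_t|c_t|^2.$$

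*Proof.* By Cauchy's inequality over the classes modulo $d$, the left side is
$$\lesssim\Delta\sum_{(d,q)=1}W_0(d/\Delta)\sum_{t\equiv t'\,(d)}c_t\overline{c_{t'}}\,\mathrm{Kl}_2(At\bar d^{\,2};q)\,\mathrm{Kl}_2(At'\bar d^{\,2};q).$$
The terms $t=t'$ give $\lesssim\Delta^2\sum|c_t|^2$. In the other terms write $t-t'=kd$, with $0<|k|\ll X/\Delta$.

Fix $k$ and $t_0\bmod k$, and put $t=t_0+ks$, $t'=t_0+ks'$, so that $d=s-s'$. The product of the two Kloosterman sums and $1_{(d,q)=1}$ is a matrix in $s,s'\bmod q$, and it is a tensor product over $p\mid q$. The factor at $p$ has norm $O(\sqrt p)$ if $p\nmid k$, by Lemma 5. It has norm $O(p)$ if $p\mid k$. So the whole matrix has norm $\lesssim q^{1/2}(k,q)^{1/2}$.

Cut the ranges of $s$ and $s'$ into intervals of length $\lceil\Delta\rceil$. Each interval interacts with $O(1)$ others and meets each class modulo $q$ at most $O(1+\Delta/q)$ times. On each interacting pair, separate $W_0((s-s')/\Delta)$ by Fourier inversion. After summing over the intervals and $t_0$, a given $k$ contributes
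$$\lesssim\Delta(1+\Delta/q)\,q^{1/2}(k,q)^{1/2}\sum|c_t|^2.$$
Summing over $k$ finishes the proof. ∎

## 4. The Type I and Type II estimates

Let $MN\asymp x$ with $M\ge x^{1/4}$, and let $W(m/M)$ be smooth. Fix $l\in\mathbb Z$ and $b_0,b_1,b_2$ coprime to $P$. For $rs_1s_2\mid P$ and $(n,rs_1)=(n+lr,s_2)=1$, define
$$E(n;r,s_1,s_2)=\sum_{\substack{mn\equiv b_0\,(r),\ mn\equiv b_1\,(s_1)\\ m(n+lr)\equiv b_2\,(s_2)}}W(m/M)-\frac{M\widehat W(0)}{rs_1s_2},$$
where the sum is over $m$. Put $E=0$ for all other $n$.

**Lemma 7.** Fix $u_1,u_2$ and put $u=u_1u_2$. Let $R\ge x^{3/10}$, $V\ge1$ and $B=M/(Ru)$. Suppose that
$$F:=RuV^2\lesssim x^{7/10-\varepsilon}.$$
Let $c(r,v_1,v_2)\lesssim1$ be supported on $r\sim R$, $v_1v_2\sim V$, $ruv_1v_2\mid P$. Then
$$\sum_r\sum_{n\asymp N}\Big|\sum_{v_1,v_2}c(r,v_1,v_2)E(n;r,u_1v_1,u_2v_2)\Big|^2\lesssim RN\big(B+x^{-\varepsilon/2}B^2\big).$$

*Proof.* We write $v$ both for the pair $(v_1,v_2)$ and for its product. Put $H=V/B$.

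*Step 1: Poisson summation in $m$.* Use (1) and absorb $W(ruv\xi/M)$ into $c$. It then suffices to bound $H^{-2}\Sigma$ uniformly in $\xi$, where
$$\Sigma=\sum_r\sum_nW_0(n/N)\Big|\sum_vc(r,v)\sum_{0<|h|\lesssim H}e(-h\xi)\Phi_{r,v,h}(n)\Big|^2,$$
$$\Phi_{r,v,h}(n)=\prod_{p\mid ruv}e_p\Big(\frac{h\,b(p)}{(ruv/p)(n+l(p)r)}\Big).$$
Here $(b(p),l(p))$ is $(b_0,0)$, $(b_1,0)$ or $(b_2,l)$ according as $p$ divides $r$, $u_1v_1$ or $u_2v_2$. Each factor is taken to be zero at its pole.

Expand the square, with variables $v,h,v',h'$, and put
$$g=(v,v'),\qquad y=\frac{hv'-h'v}g,\qquad f=\frac{ruvv'}{g^2}\asymp\frac F{g^2}.$$
Then $fg\mid P$ and $|y|\lesssim F/(Mg)$. Given $v,v',y$, the number of pairs $h,h'$ is $\lesssim\lambda_g:=1+g/B$. The terms with $y=0$ contribute $\lesssim RNHV$, by the divisor bound.

We shall show that, for each pair $v,v'$, the terms with $y\ne0$ contribute
$$\lesssim x^{-\varepsilon/2}RN\lambda_g. \tag{3}$$
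This proves the lemma, because $\sum_{v,v'}\lambda_g\lesssim V^2(1+1/B)$.

*Step 2: Poisson summation in $n$.* At a prime $p\mid f$, the factor of $\Phi_{r,v,h}\overline{\Phi_{r,v',h'}}$ is
$$e_p\Big(\frac{y\,b(p)}{(fg/p)(n+l(p)r)}\Big).$$
Let $b\equiv b(p)\pmod p$ for all $p\mid f$. By Poisson summation and the Chinese remainder theorem, the sum over $n$ equals
$$\frac N{fg}\sum_z\widehat{W_0}\Big(\frac{zN}{fg}\Big)\,\vartheta(z)\,S(by\bar g,z\bar g;f)\,C_g(h,h',z). \tag{4}$$
Here $\vartheta(z)=\prod_{p\mid f/r}e_p\big(-z\,l(p)\,\overline{fg/(rp)}\big)$ does not depend on $r$. The complete sum $C_g$ modulo $g$ depends on $r$ only through $r\bmod g$. Its phase is nonconstant at each $p\nmid z$, so (A) gives $C_g\lesssim g^{1/2}(z,g)^{1/2}$.

For $z=0$ the Kloosterman sum is at most $(y,f)$ in absolute value. These terms contribute
$$\lesssim R\cdot\frac{Ng^2}F\cdot\lambda_g\frac F{Mg}=RN\lambda_g\frac gM.$$
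This is acceptable in (3), since $g\ll V\lesssim x^{1/5}$.

*Step 3: the terms with $yz\ne0$.* Restrict to $|z|\lesssim F/(Ng)$ and apply (1) to (4), with integration variable $\zeta\asymp Ng/F$. Choose for each $r$ a factorization $r=dr_1$ with $d\approx x^{3/10}$. Restrict to $d\sim\Delta$, and fix $r_1\asymp R/\Delta$.

For primes we have $S(y,z;p)=S(yz,1;p)+p1_{p\mid(y,z)}$. Consequently
$$S(by\bar g,z\bar g;f)=\sum_{j\mid(y,z,f)}j\,S(b\bar g^2t,1;f/j),\qquad t=yz/j^2.$$
Write $j=j_1j_2$ with $j_1\mid d$ and $j_2\mid f/d$, and fix $j_1,j_2$. Put $d'=d/j_1$ and $q=f/(dj_2)$. Then $q\asymp F/(\Delta g^2j_2)$ does not depend on $d'$, and
$$S(b\bar g^2t,1;d'q)=(d'q)^{1/2}K_{d'}(t)\,\mathrm{Kl}_2\big(At\,\overline{d'}^{\,2};q\big).$$
Here $K_{d'}\lesssim1$ has period $d'$, and the unit $A=b\bar g^2\bmod q$ does not depend on $d'$.

Let $c_t$ be the sum of $e((h'-h)\xi-z\zeta)\vartheta(z)C_g(h,h',z)$ over all $h,h',z$ with $j\mid(y,z)$ and $yz=j^2t$. It depends on $d'$ only modulo $g$. It is supported on $0<|t|\lesssim X:=F^2/(xg^2j^2)$, and it satisfies
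$$c_t\lesssim\lambda_gg^{1/2}(t,g)^{1/2},\qquad\sum|c_t|^2\lesssim\lambda_g^2\,gX.$$
Since $F\lesssim x^{7/10}$ and $\Delta\approx x^{3/10}$,
$$Xq^{1/2}+X\Delta q^{-1/2}\ll\frac{F^{5/2}}{x\Delta^{1/2}}+\frac{(F\Delta)^{3/2}}x\lesssim\Delta^2.$$

Apply Cauchy's inequality in $d'$, and then Lemma 6 once for each class of $d'$ modulo $g$. The fixed $r_1,j_1,j_2$ contribute
$$\lesssim\frac{Ng}F\cdot j\Big(\frac F{g^2j}\Big)^{1/2}\Big(\frac\Delta{j_1}\Big)^{1/2}\big(g\,\Delta^2\lambda_g^2\,gX\big)^{1/2}=\frac{N\Delta\lambda_g}{(jj_1)^{1/2}}\Big(\frac{F\Delta}x\Big)^{1/2}.$$
Now sum over $j_1$, over $j_2\mid f/d$ and over $r_1$. Since $F\Delta/x\lesssim x^{-\varepsilon}$, we obtain (3). ∎

### Proof of Proposition 4, Type I

Let the smooth factor be $W(m/M)$, and let the other factor have scale $N$. The function $m\mapsto\omega_d(mn)$ has mean zero. So, for any factorization $d=rv$, formula (2) gives
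$$\sum_mW(m/M)\omega_d(mn)=\tau_2(d)\,\mathbb E\big[\sigma_dE(n;r,v,1)\big],$$
with $b_0=b_1=b$.

Choose $r\approx\min(d,Mx^{-\varepsilon})$, and restrict to $r\sim R$, $v\sim V$. Then $R\ge x^{3/10}$, $B=M/R\gtrsim x^\varepsilon$, and
$$RV^2\lesssim D_0+D_0^2x^\varepsilon/M\lesssim x^{7/10-\varepsilon}.$$
Replace the absolute values in $\mathcal N(f)$ by bounded coefficients. Cauchy's inequality in $(r,n)$ and Lemma 7 with $u=1$ give
$$\mathcal N(f)\lesssim \max_R RN(B^{1/2}+x^{-\varepsilon/4}B)\lesssim x^{1-\varepsilon/4}.\qquad∎$$

### Proof of Proposition 4, Type II

Let $f=\alpha*\alpha'$, with scales $M\ge N\gtrsim x^{17/40}$.

*Reduction.* We expand the product defining $\omega_d$ one prime at a time. Start from $(r,w,q)=(1,1,d)$. While $r\le Nx^{-\varepsilon}$ and $q>x^{\varepsilon/3}$, expand the factor at the least prime of $q$, which moves that prime into $r$ or into $w$. This writes $\omega_d(s)$ as a sum of terms
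$$\frac{\mu(w)}{\varphi(w)}1_{(s,w)=1}\,1_{s\equiv a\,(r)}\,\omega_q(s),\qquad d=rwq.$$
In each term $r\lesssim Nx^{-\varepsilon}$ and $q\gtrsim x^{\varepsilon/3}$. Moreover either $r>Nx^{-\varepsilon}$ or $q\le x^{\varepsilon/3}$.

Since $\sum_{w\le x}1/\varphi(w)\lesssim1$, we may fix $w$ and absorb the coprimality condition into $\alpha$ and $\alpha'$. Restrict to $r\sim R$ and $q\sim Q$, where $RQ\le D_0$. By Cauchy's inequality in $(r,m)$, it suffices to prove
$$\sum_{r}\sum_mW_0(m/M)\Big|\sum_qc_{r,q}\sum_{n:\ mn\equiv a\,(r)}\alpha'(n)\omega_q(mn)\Big|^2\lesssim x^{-\varepsilon/4}\frac{MN^2}R \tag{5}$$
for bounded $c_{r,q}$ supported on $r\sim R$, $q\sim Q$, $rq\mid P$. Expand the square, with variables $q_1,n$ and $q_2,n+lr$, where $|l|\ll N/R$. Only terms with $(n,rq_1)=(n+lr,q_2)=1$ survive.

*The terms $l=0$.* Since $RQ^2\ll x$, we may sum $|\omega_{q_1}\omega_{q_2}|$ over complete periods of the variable $mn$. This gives $\lesssim\sum_{r,q_1,q_2}x/(r[q_1,q_2])\lesssim x$, which is acceptable.

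*Main terms for $l\ne0$.* The sum over $m$ is a smoothed sum of a periodic function. Its main term is $M\widehat{W_0}(0)$ times the mean of that function. The mean is zero unless $q_1=q_2$. In that case it is
$$\frac1r\prod_{p\mid q_1}\frac1p\Big(1_{p\mid l}-\frac1{p-1}\Big)\lesssim\frac{(q_1,l)}{rq_1^2}.$$
So the main terms contribute $\lesssim MN^2/(RQ)$, which is acceptable.

*Remainders for $l\ne0$.* If $Q\le x^{\varepsilon/3}$, the period is $\lesssim Mx^{-\varepsilon/3}$ and the remainders are negligible. So assume $R\approx Nx^{-\varepsilon}$.

The remainder is linear in each of $\omega_{q_1}$ and $\omega_{q_2}$. Insert independent copies of (2), and fix their residues $b_1,b_2$. Put $q_0=(q_1,q_2)$. The congruences for $m$ are compatible exactly when
$$b_1(n+lr)\equiv b_2n\pmod{q_0}, \tag{6}$$
and then the remainder is $E(n;r,q_1,q_2/q_0)$ with $b_0=a$. Since $(r,q_0)=1$ and $q_0\ll N$, condition (6) holds for $O(N(q_0,l)/q_0)$ values of $n$.

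For each pair $q_1,q_2$ choose factorizations $q_i=q_0u_i'v_i$ such that either $u_1'u_2'\approx M/N$, or $u_1'u_2'\le M/N$ and $v_1v_2=1$. Restrict to $u_1'u_2'\sim U$ and $v_1v_2\sim V$. We apply Lemma 7 with $u_1=q_0u_1'$ and $u_2=u_2'$, so that $B\asymp M/(Rq_0U)$. Its hypothesis holds, because
$$F\lesssim RQ^2+\frac{RQ^4N}M\lesssim\frac{D_0^2x^\varepsilon}N+\frac{MD_0^4x^{3\varepsilon}}{x^2}\lesssim x^{7/10-\varepsilon}.$$
By Cauchy's inequality over the pairs $(r,n)$ satisfying (6), the remainders contribute
$$\lesssim\sum_{l\ne0}\sum_{q_0}U\cdot RN\Big(\frac{(q_0,l)}{q_0}\Big)^{1/2}\big(B^{1/2}+x^{-\varepsilon/4}B\big)\lesssim\frac{MN^2}R\Big(\Big(\frac{UR}M\Big)^{1/2}+x^{-\varepsilon/4}\Big).$$
Since $UR/M\lesssim x^{-\varepsilon}$, this proves (5). ∎

## 5. The Type III estimate

For a sequence $U$ write
$$U[\chi,\tau]=\sum_vU(v)\chi(v)v^{i\tau},\qquad U[\chi]=U[\chi,0],\qquad U_n(v)=U(nv).$$
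Call $(\chi,\tau)$ *polar* if $\chi$ is principal and $|\tau|\le x^{C_0\delta}$, where $C_0$ is a sufficiently large absolute constant.

**Lemma 8.** Let $U=V_1*V_2*V_3*\alpha$, where $V_i$ is smooth at scale $T_i$ and $\alpha$ is at scale $M$. Put $L=T_1T_2T_3M$. For $n,q,K,\Theta\ge1$ the following hold.

(a) With polar pairs omitted,
$$\sum_{k\sim K}\ \sum_{\chi\bmod kq}\int_{-\Theta}^\Theta|U_n[\chi,\tau]|^2d\tau\lesssim\frac Ln\big(K^2q\Theta+(Kq\Theta)^{3/2}M\big).$$

(b) The same bound with $\Theta=1$ holds for the sum of $|U_n[\chi]|^2$ over $k\sim K$ and nonprincipal $\chi\bmod kq$.

(c) If $\chi\bmod kq$ is nonprincipal with conductor dividing $q$, and $|\tau|\lesssim1$, then $U_n[\chi,\tau]\lesssim Mq^{3/2}$.

*Proof.* The condition $n\mid t_1t_2t_3t_4$ depends only on the four numbers $(t_i,n)$. Möbius inversion in each of them gives
$$1_{n\mid t_1t_2t_3t_4}=\sum_{\substack{s_1,\dots,s_4\mid n\\ n\mid s_1s_2s_3s_4}}\lambda(s)\prod_i1_{s_i\mid t_i},\qquad\lambda(s)\lesssim1.$$
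Replace $t_i$ by $s_it_i$. This divides $L$ by at least $n$ and does not increase $M$. So we may assume $n=1$. Part (c) now follows from the Pólya–Vinogradov inequality and partial summation, applied to each $V_i$.

For (a), let $\chi$ be induced by the primitive character $\chi^*$ modulo $r$. Write $kq=rw$ and fix $w$. Then $r\le R_w:=2Kq/w$, and $q/(q,w)$ divides $r$. Write $\mathcal L$ for Dirichlet $L$-functions. Mellin inversion and a shift to the critical line give
$$V_i[\chi,\tau]\lesssim T_i^{1/2}\int_{|\sigma|\lesssim1}|\mathcal L(\tfrac12+i\sigma-i\tau,\chi^*)|\,d\sigma.$$
A pole is crossed only for principal $\chi$, and its residue is negligible for nonpolar pairs.

By the approximate functional equation [IK, Theorem 5.3], with $Y\approx(R_w\Theta)^{1/2}$, the last integral is
$$\lesssim1+\int_{|\sigma|\lesssim1}\Big|\sum_{v\le Y}\chi^*(v)v^{-1/2-\delta+i\sigma+i\tau}\Big|\,d\sigma.$$
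By Hölder's inequality it remains to treat, for fixed $\sigma$, the product of $\alpha[\chi,\tau]$ with either $1$ or the cube of this Dirichlet polynomial. That product is a polynomial in $\chi^*(v)v^{i\tau}$ of length $\lesssim(R_w\Theta)^{3/2}M$. Its coefficients do not depend on $\chi^*$ or $\tau$, and the sum of their squared absolute values is $\lesssim M$.

By (C), the given $w$ contributes
$$\lesssim L\big(R_w^2\Theta(q,w)/q+(R_w\Theta)^{3/2}M\big).$$
Summing over $w$ proves (a). The same argument with the ordinary large sieve proves (b). ∎

Let $q$ be squarefree and $(a',q)=1$. For characters $\psi,\eta$ modulo $q$ put
$$\kappa_\psi=q^{-1/2}\psi(a')\,\mathfrak g(\bar\psi)^3\,1_{\psi\text{ primitive}},\qquad h_\eta(z)=\sum_\psi\kappa_\psi\overline{\kappa_{\psi\bar\eta}}\,\psi(z).$$
Thus $|h_\eta|\le1$. Let $q_\eta$ be the product of the primes $p\mid q$ at which the component of $\eta^3$ is principal. Each prime contributes a factor at most $4$ to the following sum, so
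$$\sum_{\eta\bmod q}q_\eta/q\lesssim1. \tag{7}$$

**Lemma 9.** For $k\ne0$, define a function on $(\mathbb Z/kq\mathbb Z)^\times$ by
$$\Gamma(z)=1_{z\equiv1\,(k)}\,h_\eta(z)\,\bar\eta^3\Big(\frac{z-1}k\Big).$$
Then $\Gamma=\sum_{\chi\bmod|k|q}\gamma(\chi)\chi$ with $\gamma(\chi)\lesssim q_\eta/(|k|q)$.

*Proof.* By the Chinese remainder theorem, $\Gamma$ is a product of local functions, each bounded by $1$. Let $p^\nu\,\|\,k$. If $p\nmid q$ or $p\mid q_\eta$, the trivial bound $O(p^{-\nu})$ for the local Fourier coefficients suffices.

Now let $p\mid q/q_\eta$, and write $\eta,\chi$ for the components at $p$, so that $\eta^3\ne1$. Up to a constant of modulus one, the local factor of $h_\eta$ is
$$h(z)=\frac1p\sum_{\psi\ne1,\bar\eta}\mathfrak g(\psi)^3\,\overline{\mathfrak g(\psi\eta)}^{\,3}\,\bar\psi(z).$$
We must show that the local function times $\bar\chi$ has sum $O(1)$ over the units modulo $p^{\nu+1}$.

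Suppose $\nu\ge1$, and write $z=1+p^\nu w$. Then $h(z)=h(1)\ll p^{-1/2}$ by (B). Also $\bar\chi(1+p^\nu w)$ is an additive character of $w\bmod p$. The sum over $w$ is therefore a Gauss sum for $\bar\eta^3$, of absolute value at most $\sqrt p$.

Suppose $\nu=0$. Up to a constant of modulus one, the sum over $z$ of $\bar\psi\bar\chi(z)\bar\eta^3((z-1)/k)$ is the conjugate of the Jacobi sum $J(\psi\chi,\eta^3)$. For all but two $\psi$,
$$J(\psi\chi,\eta^3)=\sqrt p\,\mathfrak g(\eta^3)\,\mathfrak g(\psi\chi)\,\overline{\mathfrak g(\psi\chi\eta^3)},$$
and $|J|\le\sqrt p$ for all $\psi$. So the local sum is
$$\ll p^{-1/2}\Big(1+\Big|\sum_\psi\mathfrak g(\psi)^3\mathfrak g(\psi\chi\eta^3)\,\overline{\mathfrak g(\psi\eta)^3\mathfrak g(\psi\chi)}\Big|\Big).$$
The multisets $\{1,1,1,\chi\eta^3\}$ and $\{\eta,\eta,\eta,\chi\}$ differ, so this is $O(1)$ by (B). ∎

### Proof of Proposition 4, Type III

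Let $\alpha$ be the factor at scale $M\lesssim x^{11/80}$, and let the smooth factors have scales $N_1,N_2,N_3$. Restrict to moduli $s\sim D$, where $x^{1/2}\lesssim D\le D_0$.

*Step 1: Poisson summation.* Write $\omega_s$ as a sum over primitive characters. For such a character,
$$\sum_nW(n/N_i)\chi(n)=s^{1/2}\mathfrak g(\chi)\sum_{t\ne0}\bar\chi(t)\frac{N_i}s\widehat W\Big(\frac{tN_i}s\Big).$$
Split each dual variable by sign and by a smooth dyadic partition, apply (1), and replace $\chi$ by $\bar\chi$. It then suffices to bound
$$\frac x{MD^{5/2}}\sum_{s\sim D,\ s\mid P}\Big|\sum_{\chi\bmod s}^*\chi(a')\,\mathfrak g(\bar\chi)^3\,c[\chi]\,\alpha[\bar\chi]\Big|. \tag{8}$$
Here $a'=\pm a$, and $c=V_1*V_2*V_3$ with $V_i$ smooth at scale $T_i\lesssim D/N_i$ and independent of $s$. Put $L=T_1T_2T_3M$, so that $L\lesssim D^3M^2/x$.

Factor $s=dq$ with $q\approx x^{1/16}$. For fixed $q$ put $\Delta=D/q$ and
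$$\mathcal Q=\sum_{(d,q)=1}\frac{W_0(d/\Delta)}{\varphi(d)}\sum_{\chi\bmod d}\Big|\sum_{\psi\bmod q}\kappa_\psi\,\bar\psi(d)^3\,c[\chi\psi]\,\alpha[\overline{\chi\psi}]\Big|^2.$$
We claim that
$$\mathcal Q\lesssim L\Delta. \tag{9}$$
Assume this for the moment. Since $\mathfrak g(\chi\psi)=\chi(q)\psi(d)\mathfrak g(\chi)\mathfrak g(\psi)$, Cauchy's inequality in $(d,\chi)$ shows that (8) is
$$\lesssim\frac x{MD^{5/2}}\sum_{q\approx x^{1/16}}q^{1/2}(D/q)^2L^{1/2}\lesssim x^{1/2-1/32}D\le x^{1-\varepsilon}.$$

It remains to prove (9). We have $DM^2q^3\lesssim x^{159/160}$, $M^4q^6\lesssim x^{37/40}$ and $\Delta\gtrsim x^{7/16}$. These give
$$Lq\lesssim\Delta^2,\qquad Lq^3M^2\lesssim\Delta^3,\qquad qM^2+q^{3/2}M\lesssim\Delta. \tag{10}$$

*Step 2: expanding the square.* Call the two characters modulo $q$ in the expansion $\psi$ and $\psi\bar\eta$, and write $\mathcal Q=\sum_\eta\mathcal Q_\eta$ accordingly.

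If $\kappa_\psi\ne0$ then $\chi\psi$ is nonprincipal. Also $|\alpha[\bar\chi]|=|\bar\alpha[\chi]|$. So Cauchy's inequality, Lemma 8(b) and (10) give, for every $\eta$,
$$\mathcal Q_\eta\lesssim\frac L{q\Delta}\big(\Delta^2q+(\Delta q)^{3/2}M\big)\lesssim L\Delta.$$
This deals with the $\lesssim1$ characters for which $\eta^6=1$. From now on assume $\eta^6\ne1$.

Put $U=c*(\bar\alpha\bar\eta)$ and $U'=c*(\bar\alpha\eta)$. Let $t,m$ and $t',m'$ be the variables of $c,\alpha$ in the two copies, and group them as $u=tm'$ and $u'=t'm$. Orthogonality modulo $d$ gives
$$\mathcal Q_\eta=\sum_dW_0(d/\Delta)\,\bar\eta^3(d)\sum_{\substack{u\equiv u'\,(d)\\(uu',dq)=1}}U(u)\overline{U'(u')}\,\eta(u')\,h_\eta(u/u').$$
When $u=u'$, the sum over $d$ coprime to $u$ is $\lesssim q^{1/2}$, by Möbius inversion and Pólya–Vinogradov. Summed over all $\eta$, these terms contribute $\lesssim Lq^{3/2}\lesssim L\Delta$.

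*Step 3: switching divisors.* Let $u\ne u'$. Since $d\mid u-u'$, we can detect $(uu',d)=1$ by $\sum_{j\mid(u,u',d)}\mu(j)$. Put $g=(u/j,(u-u')/d)$ and write
$$u=jgv,\qquad u'=jgv',\qquad(u-u')/d=gk.$$
The new variables run over all $j,g\ge1$ with $(jg,q)=1$, all $k\ne0$, and all $v\equiv v'\pmod k$ with $(vv',kq)=1$. We recover $d=j(v-v')/k$, and the weight $W_0$ removes the terms with $d\le0$.

With $z=v/v'\bmod kq$ we have $(v-v')/k\equiv v'(z-1)/k\pmod q$. Hence the terms with $u\ne u'$ sum to
$$\sum_{j,g}\mu(j)\bar\eta^2(j)\eta(g)\sum_{k\ne0}\ \sum_{(vv',kq)=1}U_{jg}(v)\overline{U'_{jg}(v')}\,\bar\eta^2(v')\,\Gamma(v/v')\,W_0\Big(\frac{j(v-v')}{k\Delta}\Big). \tag{11}$$

Here $v,v'\asymp L/(jg)$. Restrict to $|k|\sim K$ and put $\Theta=L/(gK\Delta)$. The sum is empty unless $\Theta\gg1$.

Insert smooth cutoffs to $v,v'\asymp L/(jg)$, and regard the weight as a function of $\log(v/v')$ and $\log v'$. In the first variable it is supported on an interval of length $O(1/\Theta)$, and each derivative costs $O(\Theta)$. In the second variable both quantities are $O(1)$. By Fourier inversion the weight is an integral of $v^{i\tau}v'^{-i\tau'}$ against a density of size $O(1/\Theta)$. Up to a negligible error we may restrict to $|\tau|\lesssim\Theta$ and $|\tau-\tau'|\lesssim1$.

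By Lemma 9, given $j,g,K$ therefore contribute to (11)
$$\lesssim\frac{q_\eta}{qK\Theta}\sum_{k\sim K}\ \sum_{\chi\bmod kq}\ \iint_{\substack{|\tau|\lesssim\Theta\\|\tau-\tau'|\lesssim1}}\big|U_{jg}[\chi,\tau]\;U'_{jg}[\chi\eta^2,\tau']\big|\,d\tau\,d\tau'. \tag{12}$$

*Step 4: estimating (12).* Where neither pair is polar, use Cauchy's inequality and Lemma 8(a). Since $K\ll K\Theta\le L/\Delta$, this part is
$$\lesssim\frac{q_\eta}q\cdot\frac L{jg}\Big(\frac{Lq}\Delta+\Big(\frac L\Delta\Big)^{1/2}q^{3/2}M\Big).$$

Where one pair is polar, we have $|\tau|,|\tau'|\lesssim1$, and there are at most two choices of $\chi$ for each $k$. The polar factor is trivially $\lesssim L/(jg)$. Since $\eta^2\ne1$, the other character is nonprincipal, and its conductor divides $q$. By Lemma 8(c), this part is
$$\lesssim\frac{q_\eta}q\cdot\frac L{jg}\,Mq^{3/2}.$$

By (10), both parts are $\lesssim(q_\eta/q)L\Delta/(jg)$. Sum over dyadic $K$, over $j,g\ll L$, and over $\eta$ using (7). This proves (9) and completes the proof of Proposition 4. ∎

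## 6. Proof of Theorem 3

Put $\gamma=17/40$ and $z=x^{1-2\gamma}=x^{3/20}$. Let $g$ be the indicator function of the integers $n>1$ with no prime factor below $z$. Take a smooth partition of unity $1=\sum_NW_1(n/N)$ over powers of two, with $W_1\ge0$ supported in $[1/2,2]$. Put $g_N(n)=g(n)W_1(n/N)$ and define
$$\rho=g\,1_{\mathbb P}-\frac15\sum_{\substack{N_1,\dots,N_5\\ N_iN_k<x^\gamma\ (i\ne k)}}g_{N_1}*\dots*g_{N_5}. \tag{13}$$
An integer $n\ll x$ in the support of $g$ has at most six prime factors when $x$ is large. Properties 1 and 2 follow.

### Property 3

Every variable in the five-fold convolutions is $O(x^\gamma/z)$, hence less than $z^2$, hence prime. By the prime number theorem, property 3 holds with
$$1-\beta=\frac15\int_\Omega\frac{d\alpha_1\cdots d\alpha_4}{\alpha_1\cdots\alpha_5},\qquad\Omega=\Big\{\sum_{i=1}^5\alpha_i=1,\ \ \alpha_i+\alpha_k\le\tfrac{17}{40}\ (i\ne k)\Big\}.$$
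At most one coordinate exceeds $17/80$, so $\Omega$ splits into six simplices.

- If no coordinate exceeds $17/80$, write $\alpha_i=17/80-y_i$. Then $y_i\ge0$ and $\sum y_i=1/16$. The volume is $16^{-4}/24$.
- If $\alpha_i=17/80+t$ with $t\ge0$, write $\alpha_k=17/80-t-y_k$ for $k\ne i$. Then $y_k\ge0$ and $3t+\sum y_k=1/16$. Each of these five simplices has volume $16^{-4}/72$.

The total volume is $16^{-4}/9$. Every vertex is a permutation of
$$\big(\tfrac{17}{80},\tfrac{17}{80},\tfrac{17}{80},\tfrac{17}{80},\tfrac3{20}\big)\quad\text{or}\quad\big(\tfrac7{30},\tfrac{23}{120},\tfrac{23}{120},\tfrac{23}{120},\tfrac{23}{120}\big).$$
The integrand is convex and is less than $3270$ at these points. Therefore
$$1-\beta\le\frac{3270}{45\cdot16^4}<0.00111.$$

### Property 4

For $d\mid P$ and $(n,P)=1$,
$$1_{n\equiv a\,(d)}-\frac1{\varphi(d)}=\sum_{rw=d,\ r>1}\frac{\omega_r(n)}{\varphi(w)}. \tag{14}$$
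So it suffices to show that the sum of $\big|\sum_{n\in I}\rho(n)\omega_d(n)\big|$ over $d\mid P$, $1<d\le D_0$, is $\ll_A x(\log x)^{-A}$ for every $A$.

*Small moduli.* For $d\le x^{1/2-\delta}$, invert (14) and use the Bombieri–Vinogradov theorem, both for primes and for convolutions [IK, Theorems 17.1 and 17.4]. The factors in (13) are smoothly weighted primes of size at least $z$, so they satisfy the Siegel–Walfisz condition. As usual, the cutoff $n\in I$ is removed by splitting the variables into intervals of relative length $(\log x)^{-A'}$, with $A'$ large.

*Large moduli.* It remains to prove $\mathcal N(\rho1_I)\ll x^{1-\delta/2}$. Replace $1_I$ by a smooth weight that differs from it only within $x^{1-\delta}$ of the endpoints. Since $|\omega_d|$ has mean at most $\tau_2(d)/d$, this costs $O(x^{1-\delta}\log^2x)$.

For $n\ll x$, Linnik's identity reads
$$g(n)\frac{\Lambda(n)}{\log n}=\sum_{j=1}^6\frac{(-1)^{j-1}}jg^{*j}(n).$$
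Proper prime powers contribute $\lesssim D_0$ to $\mathcal N$. Indeed, for $2\le k\le6$ and $r\mid P$, the congruence $y^k\equiv a\pmod r$ has $\lesssim1+x^{1/2}/r$ solutions $y\ll x^{1/2}$.

Insert the dyadic partition and separate the smooth cutoff by Mellin inversion. This introduces a twist $n^{i\tau}$ with $|\tau|\lesssim1$. Such twists preserve smoothness, and we suppress them. It now suffices to prove
$$\mathcal N(g_{N_1}*\dots*g_{N_j})\lesssim x^{1-\varepsilon/8} \tag{15}$$
whenever $N_1\ge\dots\ge N_j\ge z/2$ and $\prod N_i\asymp x$, except for the five-fold terms cancelled in (13).

If a subproduct of the $N_i$ lies in $[x^{\gamma-\delta},x^{1-\gamma+\delta}]$, the Type II estimate applies. Otherwise call a set of indices *small* or *large* according as its product lies below or above this interval. A set is small exactly when its complement is large. Any three indices form a large set, because $z^3=x^{9/20}$.

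*Opening a factor.* For $n>1$ we have $g(n)=\sum_{ms=n}\mu_z(m)$, where $\mu_z$ is $\mu$ restricted to integers with all prime factors below $z$. Dyadic partition and Mellin inversion then replace $g_{N_i}$ by a convolution of two sequences. The first is $\mu_z$ times a smooth weight at scale $M_i$. The second is smooth at scale $S_i$, where $M_iS_i\asymp N_i$. We use the following standard step from Harman's sieve.

> $(*)$ Let $Y\ll x^\gamma$ be a product of the scales of some factors other than the one at scale $M_i$. Then either $M_iY\ll x^\gamma$, or the term satisfies the bound in (15).

To see this, suppose $M_iY$ exceeds a large constant times $x^\gamma$. Write $m=m'm''$, where $m'$ is the shortest initial product of the increasing prime factors of $m$ such that $m'Y\ge x^\gamma$. Then
$$x^\gamma\le m'Y\ll x^\gamma z=x^{1-\gamma}.$$
The variables $m'$ and $m''$ are linked in only two ways. One is the smooth weight, which Mellin inversion separates. The other is that the primes of $m'$ are smaller than those of $m''$. This is an inequality between two integers in $[1,z+1]$, which Fourier inversion separates at a cost $O(\log x)$. After a dyadic decomposition we have Type II sums, and $(*)$ follows.

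If $\{1\}$ is large, open $g_{N_1}$ and take $Y=N_2\cdots N_j$. By $(*)$ we may assume $S_1\gg x^{1-\gamma}$, and the Type I estimate applies.

Otherwise every singleton is small, so $j\ge3$. There are four cases.

- **$j=3$.** Open all three factors and put $M=M_1M_2M_3$. Start from $Y=M_iS_i$ and apply $(*)$ twice. We may then assume $S_iM\ll x^\gamma$ for each $i$. Multiplying these bounds gives $xM^2\ll x^{3\gamma}$, so $M\ll x^{11/80}$. The Type III estimate applies.
- **$j=4$.** If $\{2,3\}$ were large, then $N_1N_2N_3>x^{3(1-\gamma)/2}$. This would give $N_4\ll x^{11/80}$, contradicting $N_4\ge z/2$. So $\{2,3\}$ is small and $N_4\le x^{\gamma/2}$. Open $g_{N_1}$ and take $Y=N_2N_3$. We may assume $S_1\gg x^{1-3\gamma/2}=x^{29/80}$, and the Type I estimate applies.
- **$j=5$.** All triples are large, so all pairs are small. The term is cancelled in (13).
- **$j=6$.** Two complementary triples would both be large, which is impossible.

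This proves (15). Taking $\delta$ small in terms of $\varepsilon$ completes the proof of Theorem 3. ∎

## 7. Proofs of Theorems 1 and 2

We use two forms of the Maynard–Tao sieve. Suppose that, for every fixed $\ell$, a function $\rho$ has properties 1–3 of Theorem 3. Suppose also that it satisfies the estimate in property 4 for moduli $d\le x^\theta$, with one fixed $\delta\in(0,3/20]$. Let $c>2/(\theta\beta)$.

- **[HLS, Theorem 2.1]**, applied with $x=q$ and a constant function $\delta$. There are $C,C'$ independent of $m$ such that, for all large $q$, the bound $p_m(q,a)\le Cqe^{cm}$ holds for $\gg_m\varphi(q)(\log q)^{-C'\exp(cm)}$ classes $a\bmod q$.
- **[BI, Lemma 1].** $H_m\ll_ce^{cm}$.

Theorem 3 with $\varepsilon=10^{-5}$ provides $\theta=0.53124$ and $\beta>0.99889$. Hence $\theta\beta>0.53065$, and
$$\frac2{\theta\beta}<3.76897<3.769.$$
Both theorems follow. ∎

## References

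- [BI] R. C. Baker and A. J. Irving, *Bounded intervals containing many primes*, Math. Z. 286 (2017); arXiv:1505.01815.
- [CIS] J. B. Conrey, H. Iwaniec and K. Soundararajan, *Asymptotic large sieve*, arXiv:1105.1176.
- [Ga] P. X. Gallagher, *A large sieve density estimate near $\sigma=1$*, Invent. Math. 11 (1970).
- [HLS] T. Haddad, S.-K. Leung and C. Sabuncu, *Visiting early at prime times*, arXiv:2408.11781.
- [IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, AMS, 2004.
- [Ka] N. M. Katz, *Gauss Sums, Kloosterman Sums, and Monodromy Groups*, Princeton, 1988.
- [Le] P. Lewulis, *Clusters of primes revisited*, arXiv:2610.41113.
- [Ma] J. Maynard, *Small gaps between primes*, Ann. of Math. 181 (2015).
- [OA] OpenAI, *Improved short gaps between primes*, preprint, 2026.
- [P1] D. H. J. Polymath, *New equidistribution estimates of Zhang type*, Algebra Number Theory 8 (2014).
- [P2] D. H. J. Polymath, *Variants of the Selberg sieve, and bounded intervals containing many primes*, Res. Math. Sci. 1 (2014).
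- [S1] J. Stadlmann, *On primes in arithmetic progressions and bounded gaps between many primes*, arXiv:2309.00425.
- [S2] J. Stadlmann, *Bounded gaps between primes*, arXiv:2608.31126.
- [Sh] GPT-6 Astra, prompted by R. Sharifi, *A fixed-profile proof for prime gaps of at most 182*, manuscript with two companion papers, September 2026.
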